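\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Mod}{Mod}
\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\boldit}[1]{\textit{\textbf{#1}}}

\title[Surgery classes of unicellular collections]{A short proof of the classification of unicellular collections up to surgery}
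\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A system of curves on a closed oriented surface is unicellular if it cuts the surface into one disk. Salter and Sane proved that in genus at least three, two such systems are related by surgeries exactly when they are homologous mod $2$. We give a short direct proof, valid in every positive genus. It rests on an elementary statement about arcs crossing an annulus, and the only result it quotes is the classical fact that Whitehead moves connect the trivalent spines of a surface.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $\Sigma_g$ of genus $g \ge 1$. A \boldit{unicellular collection} is a system $\Gamma$ of closed curves in general position, taken up to isotopy, that cuts $\Sigma_g$ into one disk. Equivalently, it is an embedded $4$-valent graph whose complement is a disk.

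Sane \cite{Sane1} defined a \emph{surgery} on $\Gamma$ to be a band move whose result is again unicellular (see Section~\ref{section:background}). Surgeries are the edges of the \emph{topological surgery graph} $\widetilde{\mathcal K}_{d_4,g}$, whose vertices are the unicellular collections. He proved that the quotient $\mathcal K_{d_4,g}$ of this graph by the mapping class group $\Mod(\Sigma_g)$ is connected \cite{Sane1}, and that surgery preserves the class $[\Gamma] \in H_1(\Sigma_g;\Z/2\Z)$ \cite{Sane2, SS}.

Write $\Mod(\Sigma_g)[\Gamma]$ for the stabilizer of the component of $\Gamma$, and $\Mod(\Sigma_g)[\gamma]$ for the stabilizer of a mod-$2$ homology class $\gamma$. For $g \ge 3$, the following is the main theorem of Salter and Sane \cite{SS}.

\begin{maintheorem}\label{maintheorem}
Let $g \ge 1$. Two unicellular collections $\Gamma, \Gamma'$ on $\Sigma_g$ are related by a sequence of surgeries if and only if $[\Gamma] = [\Gamma']$ in $H_1(\Sigma_g;\Z/2\Z)$. In particular $\Mod(\Sigma_g)[\Gamma] = \Mod(\Sigma_g)[\gamma]$, where $\gamma = [\Gamma]$.
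\end{maintheorem}

\begin{maincor}\label{maincor}
For $g \ge 1$, the map $\Gamma \mapsto [\Gamma]$ is a bijection from the components of $\widetilde{\mathcal K}_{d_4,g}$ to the $2^{2g}-1$ nonzero classes in $H_1(\Sigma_g;\Z/2\Z)$, and $\mathcal K_{d_4,g}$ is connected.
\end{maincor}

The proof in \cite{SS} has three parts. It first finds generators for $\Mod(\Sigma_g)[\gamma]$, using the Humphries generators, a Euclidean algorithm on homology, the chain relation, and Putman's connectivity theorem for homologous curves \cite{Putman}. It then realizes each generator by surgeries on a model collection. Finally it passes to arbitrary collections through the connectedness of $\mathcal K_{d_4,g}$, which is the main theorem of \cite{Sane1}. The proof given here uses none of these three parts. The connectedness of $\mathcal K_{d_4,g}$ comes out as a consequence, although the generating set of \cite{SS} does not.

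The idea is to forget crossings. Smoothing one crossing of a unicellular collection leaves a curve system whose complement is an annulus, and the collection is recovered by pinching an arc that crosses this annulus. We show that, up to surgery, \emph{it does not matter which arc is pinched} (Proposition~\ref{prop:annulus}). It follows that any curve system with connected complement determines a single surgery class. A trivalent spine carries exactly one multicurve in each nonzero mod-$2$ class, and so it too determines a surgery class. A Whitehead move does not change this class, and the theorem follows.

Several ingredients have earlier sources. The facts about surgery in Section~\ref{section:background} are from \cite{Sane1,Sane2,SS}, and we include their short proofs. Pinching across a separating annulus is the connected sum of \cite{Sane1}, where the polygon with opposite sides identified also appears as an exceptional case. Passing between $4$-valent and trivalent graphs is used in \cite{Sane2}, in the opposite direction. Deriving moves on arc systems from Whitehead moves is a standard technique; compare \cite{Bene}. Theorem~\ref{maintheorem} itself has a relative in Nakamoto's work on diagonal moves and cycle parities of quadrangulations \cite{Nakamoto}.

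\para{Outline} Section~\ref{section:background} reviews surgeries and Whitehead moves. Section~\ref{section:annulus} proves the statement about the annulus. Section~\ref{section:completion} extends it to any connected complement and deduces Theorem~\ref{maintheorem}.

\section{Background on surgeries and spines}\label{section:background}

Graphs are finite and embedded in $\Sigma_g$. We ignore vertices of valence two and allow circles without vertices. Cutting $\Sigma_g$ along a graph $G$ gives a compact oriented surface $\Sigma_g|G$. Its boundary points lying over vertices of $G$ are \boldit{corners}. Every other boundary point $t$ has a \boldit{twin} $\bar t \ne t$, the boundary point lying over the same point of $G$. The map $t \mapsto \bar t$ reverses the boundary orientation.

We call $G$ \boldit{unicellular} if $\Sigma_g|G$ is a disk. Reading around the boundary of this disk gives a cyclic word, the \boldit{coding} of $G$, in which each edge appears once as $x$ and once as $\bar x$.

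Let $\lambda$ be a properly embedded arc in $\Sigma_g|G$ whose endpoints $m,n$, called its \boldit{feet}, lie over distinct non-vertex points of $G$. Thicken $\lambda$ to a band with its short sides on $G$. The \boldit{band move} along $\lambda$ replaces the short sides by the long sides, giving a graph $G_\lambda$. It is a \boldit{surgery} if $G$ and $G_\lambda$ are both unicellular. We write $\Gamma \sim \Gamma'$ if two unicellular collections are related by surgeries and isotopies.

\begin{lemma}[Sane \cite{Sane1}]\label{lemma:surgery}
Let $G$ be unicellular. The band move along $\lambda$ is a surgery if and only if $\lambda$ separates $\bar m$ from $\bar n$ in the disk $\Sigma_g|G$. In particular, if the coding has the form on the left below, then an arc from the side $x$ to the side $y$ defines a surgery, whose effect is
\begin{equation}\label{eq:swap}
x\, w_1\, \bar x\, w_2\, y\, w_3\, \bar y\, w_4 \quad \longmapsto \quad x\, w_3\, \bar x\, w_2\, y\, w_1\, \bar y\, w_4 .
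\end{equation}
\end{lemma}

\begin{proof}
To obtain $\Sigma_g|G_\lambda$, cut the disk along $\lambda$ and attach a strip (the inside of the band) at $\bar m$ and $\bar n$. The result is a disk if the strip joins the two halves, and is disconnected otherwise. For \eqref{eq:swap}, split $x = x_1x_2$ and $y = y_1y_2$ at the feet. The new edges are $x' = x_1 \lambda y_2$ and $y' = y_1 \bar\lambda x_2$, and the new boundary reads $x' w_3 \bar{x'} w_2 y' w_1 \bar{y'} w_4$.
\end{proof}

\begin{example}[cf.\ \cite{Sane2,SS}]\label{example:twist}
Suppose a simple closed curve $\beta$ crosses a unicellular graph $G$ exactly once, in an edge. Cut $\beta$ there and shift its two ends apart along the edge, obtaining an arc $\lambda$. After the band move, the edge winds once around $\beta$ along each long side of the band. Thus $G_\lambda = T_\beta^{\pm 2}(G)$, where $T_\beta$ is the Dehn twist and the sign depends on the direction of the shift. In \cite{SS} one direction is fixed by convention. The two moves are mutually inverse, so allowing both gives the same surgery graph.
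\end{example}

If all valences of $G$ are even, then $G$ is a mod-$2$ cycle, and $G + G_\lambda$ is the boundary of the band. Hence
\begin{equation}\label{eq:invariant}
\Gamma \sim \Gamma' \quad \Longrightarrow \quad [\Gamma] = [\Gamma'].
\end{equation}

A \boldit{spine} of a compact surface $F$ is a graph in its interior of which $F$ is a regular neighborhood. A \boldit{Whitehead move} on a trivalent spine collapses an edge that is not a loop, and then expands the resulting $4$-valent vertex in the other way. The following classical theorem is often stated in its dual form, that any two ideal triangulations of the interior of $F$ are related by flips.

\begin{theorem}[see \cite{Hatcher, Penner}]\label{theorem:whitehead}
Let $F$ be a compact connected oriented surface with nonempty boundary and $\chi(F)<0$. Any two trivalent spines of $F$ are related by isotopies and Whitehead moves.
\end{theorem}

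\section{Pinching across an annulus}\label{section:annulus}

\begin{definition}
A \boldit{partial collection} is a nonempty system $H$ of closed curves in general position such that $\Sigma_g|H$ is connected. Let $\delta$ be a properly embedded arc in $\Sigma_g|H$ whose feet lie over distinct non-vertex points of $H$. The \boldit{pinch} $H/\delta$ is the curve system obtained from $H \cup \delta$ by collapsing $\delta$ to a new $4$-valent vertex.
\end{definition}

The collapse is supported near $\delta$, so it commutes with band moves disjoint from $\delta$. Also, $H/\delta$ and $H\cup\delta$ have homeomorphic complements. Therefore a surgery on $H \cup \delta$ with both feet on $H$ induces a surgery on $H/\delta$.

Throughout this section, $H$ is a partial collection for which $A = \Sigma_g|H$ is an annulus. By Euler characteristic, $H$ has $2g-2$ vertices. A \boldit{rung} is an arc $\delta$ as above that joins the two boundary circles of $A$. For every rung, $H/\delta$ is a unicellular collection.

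\begin{proposition}\label{prop:annulus}
Any two rungs $\delta, \delta'$ satisfy $H/\delta \sim H/\delta'$.
\end{proposition}

Up to isotopy, any rung can be turned into any other by dragging first one foot and then the other around $\partial A$. So we keep one foot $s$ fixed and drag the other foot $z$ along its boundary circle $C$. The arc is a rung except when $z$ is a corner or $z = \bar s$. Between these finitely many \boldit{exceptional} positions, $H/\delta$ changes only by isotopy. The first lemma allows the foot to jump over an interval.

\begin{lemma}\label{lemma:jump}
Let the rung $\delta'$ be obtained from the rung $\delta$ by dragging $z$ along an embedded interval $I \subset C$ to a point $z' \ne \bar z$. If exactly one of $\bar z, \bar{z'}$ lies in $I$, then $H/\delta \sim H/\delta'$.
\end{lemma}

\begin{proof}
Choose $m,n$ in the interior of $I$, very close to $z,z'$ respectively. Let $\lambda$ run from $m$ to $n$ alongside $I$, so close to $C$ that it misses $\delta$ and $\delta'$. The half-disk cut off by $\lambda$ contains exactly one of $\bar m, \bar n$. By Lemma~\ref{lemma:surgery}, $\lambda$ defines a surgery on both $H \cup \delta$ and $H \cup \delta'$.

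Now consider the path that runs from $z$ to $m$, then along the long side of the band farther from $I$, then from $n$ to $z'$. It lies in a single edge of $H_\lambda$ and avoids the other foot $s$. Sliding the foot $z$ along it is an isotopy from $H_\lambda \cup \delta$ to $H_\lambda \cup \delta'$. Thus $H/\delta \sim H_\lambda/\delta = H_\lambda/\delta' \sim H/\delta'$.
\end{proof}

Call a non-corner point of $\partial A$ \boldit{inner} if its twin lies on the same boundary circle, and \boldit{outer} otherwise. A boundary circle is \boldit{mixed} if it has points of both kinds.

\begin{lemma}\label{lemma:mixed}
If $C$ is mixed, then dragging a foot along $C$ does not change the surgery class of $H/\delta$.
\end{lemma}

\begin{proof}
Record the position of the moving foot in the universal cover $\R$ of $C$. Say that two non-exceptional positions are equivalent if they give the same surgery class. Let $t$ be any inner point of $C$, and let $\dots < t_0 < t_1 < t_2 < \dots$ be the lifts of $t$ and $\bar t$, which alternate.

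For small $\epsilon>0$, the interval $[t_i, t_{i+1}-\epsilon]$ contains $t_i+\epsilon$, the twin of its right end, but does not contain the twin of its left end. By Lemma~\ref{lemma:jump}, $t_i$ is equivalent to $t_{i+1}-\epsilon$, and hence to $t_{i+1}$. So all the $t_i$ are equivalent.

Next let $u$ be any non-exceptional outer position, say $t_i < u < t_{i+1}$. The interval $[u, t_{i+2}]$ embeds in $C$. It contains $t_{i+1}$, the twin of its right end, while the twin of its left end is on the other circle. So $u$ is equivalent to $t_{i+2}$.

Thus every inner position is equivalent to every non-exceptional outer one. Both kinds occur, so all non-exceptional positions are equivalent.
\end{proof}

It remains to see that $C$ can always be made mixed, and one surgery is enough for this.

\begin{proof}[Proof of Proposition~\ref{prop:annulus}]
Let $\delta_0$ be the arc from $s$ to an exceptional position $z_0 \in C$. Let $\delta_-$ and $\delta_+$ be the rungs obtained by moving $z_0$ slightly to either side; they can be taken arbitrarily close to $\delta_0$. We must show that $H/\delta_- \sim H/\delta_+$.

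If $g=1$, then $H$ is a simple closed curve, $z_0 = \bar s$, and $\delta_0$ closes up to a curve $\beta$ crossing $H$ once. Pinching $\delta_\pm$ turns the short segment between its feet into a copy of $\beta$, and winds the rest of $H$ once around $\beta$, in opposite directions for the two signs. So the two collections are $\beta \cup T_\beta(H)$ and $\beta \cup T_\beta^{-1}(H)$. They differ by a surgery, by Example~\ref{example:twist} applied to a parallel copy of $\beta$.

Now let $g \ge 2$. The graph $G = H \cup \delta_0$ is unicellular. It has at least $2g-1 \ge 3$ vertices, all of valence at least three. Orienting $\delta_0$ away from $s$, its coding is
\[
\delta_0\, U\, \bar{\delta_0}\, V,
\]
where $U$ reads the circle $C$ and $V$ reads the other circle. A letter of $U$ or $V$ is inner if its bar lies in the same word, and outer otherwise.

A surgery on $G$ with both feet on $H$ misses a neighborhood of $\delta_0$. It therefore induces surgeries on both $H/\delta_-$ and $H/\delta_+$. The new system $H_\lambda$ again has an annulus as complement, since cutting along $\delta_0$ leaves a disk. So we may replace $H$ by $H_\lambda$. By Lemma~\ref{lemma:mixed}, it suffices to arrange that $U$ is mixed. If it is not mixed already, we are in one of three cases.

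\para{Case 1: all letters of $U$ are inner} Then all letters of $V$ are inner too. Write
\[
U = U_1\, x\, w\, \bar x\, U_2, \qquad V = V_1\, y\, w'\, \bar y\, V_2,
\]
with $w$ as short as possible. The word $w$ is nonempty, since $G$ has no vertex of valence one. By minimality, the bars of its letters lie in $U_1U_2$. Use \eqref{eq:swap} to exchange $w$ and $w'$. The new $U$ is $U_1\, x\, w'\, \bar x\, U_2$. Here $x$ is inner, and the bars of the letters of $w$ are outer.

\para{Case 2: all letters of $U$ are outer, and $V$ has an inner letter} The circle read by $V$ is then mixed. By Lemma~\ref{lemma:mixed} applied to that circle, we may drag the common foot $s$ of $\delta_-,\delta_0,\delta_+$ to an outer point whose twin is away from $z_0$, without changing the surgery classes of $H/\delta_\pm$. Now $V$ begins with an outer letter, so
\[
U = U_1\, x\, U_2, \qquad V = \bar x\, V_1\, y\, w\, \bar y\, V_2 .
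\]
The coding is $x\,(U_2 \bar{\delta_0})\,\bar x\, V_1\, y\,(w)\,\bar y\, V_2\, \delta_0\, U_1$. Use \eqref{eq:swap} to exchange the words in parentheses. The new $U$ is $U_1\, x\, w\, \bar x\, V_1\, y\, U_2$. Here $x$ is inner and $y$ is outer.

\para{Case 3: all letters of $U$ and $V$ are outer} Suppose the bars of the letters of $U$ appeared in $V$ in the same order. The coding would then be that of a polygon with opposite sides identified, and $G$ would have at most two vertices, which is false. So some two consecutive letters of $U$ have their bars in reversed order:
\[
U = U_1\, x\, y\, U_2, \qquad V = V_1\, \bar y\, w\, \bar x\, V_2 .
\]
The word $w$ is nonempty, since $G$ has no vertex of valence two, and the bars of its letters lie in $U_1U_2$. The coding is $y\,(U_2 \bar{\delta_0} V_1)\,\bar y\, w\, \bar x\,(V_2 \delta_0 U_1)\, x$. Use \eqref{eq:swap} to exchange the words in parentheses. The new $U$ is $U_1\, \bar y\, w\, \bar x\, U_2$. Here the letters of $w$ are inner and $\bar x$ is outer.

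\medskip
In each case the new $U$ is mixed, as required.
\end{proof}

\section{Completing a partial collection}\label{section:completion}

\begin{definition}
Let $H$ be a partial collection. A \boldit{cut system} for $H$ is a set $\Delta$ of disjoint arcs that cut $\Sigma_g|H$ into one disk, with all feet over distinct non-vertex points of $H$. Pinching every arc of $\Delta$ gives a unicellular collection $H/\Delta$, called a \boldit{completion} of $H$.
\end{definition}

Every partial collection has a completion, and $[H/\Delta] = [H]$ because the collapse is homotopic to the identity.

\begin{proposition}\label{prop:completion}
Any two completions of a partial collection $H$ are related by surgeries.
\end{proposition}

\begin{proof}
Put $F = \Sigma_g|H$. Suppose first that two cut systems differ in only one arc. Pinching their common arcs gives a partial collection whose complement is an annulus, and the two remaining arcs are rungs. By Proposition~\ref{prop:annulus}, the completions are related by surgeries. The same then holds for cut systems that are isotopic in $F$, since an isotopy can be carried out in small generic steps that move one arc at a time.

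If $F$ is a disk or an annulus, we are done, so assume $\chi(F)<0$. Given a trivalent spine $K$ of $F$ and a spanning tree $T \subset K$, the arcs dual to the edges outside $T$ form a cut system $\Delta(K,T)$, defined up to isotopy. Every cut system $\Delta$ arises in this way: in the disk obtained by cutting along $\Delta$, join the midpoints of the copies of its arcs by a trivalent tree, and reglue.

Any two spanning trees of $K$ are related by exchanging one edge at a time, and each exchange replaces one arc of $\Delta(K,T)$. So the surgery class of $H/\Delta(K,T)$ depends only on $K$. Given a Whitehead move on an edge $e$, choose $T$ to contain $e$, which is possible as $e$ is not a loop. The move then leaves $\Delta(K,T)$ unchanged. By Theorem~\ref{theorem:whitehead}, the class does not depend on $K$ either.
\end{proof}

Write $\langle H\rangle$ for the common surgery class of the completions of $H$. If a pinch $H/\delta$ is again a partial collection, then its completions are also completions of $H$, so
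\begin{equation}\label{eq:pinch}
\langle H/\delta \rangle = \langle H \rangle .
\end{equation}

Let $K$ be a unicellular graph with all valences at most four. Its single face has zero boundary mod $2$, so the mod-$2$ cycles of $K$ correspond bijectively to the classes in $H_1(\Sigma_g;\Z/2\Z)$. Thus each class $\gamma \ne 0$ is represented by a unique subgraph $K_\gamma \subset K$ with even valences. This subgraph is nonempty, and its complement is connected because the disk $\Sigma_g \setminus K$ is dense in it. Hence $K_\gamma$ is a partial collection.

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
One direction is \eqref{eq:invariant}. For the other, suppose $[\Gamma] = [\Gamma'] = \gamma$. Since $\Gamma$ is a nonzero cycle of the unicellular graph $\Gamma$, we have $\gamma \ne 0$.

We claim that if $K$ is a trivalent unicellular graph and $L$ is obtained by collapsing a non-loop edge $e$, then $\langle K_\gamma\rangle = \langle L_\gamma\rangle$. Indeed, the collapse carries $K_\gamma$ to $L_\gamma$. If the new vertex has valence $0$ or $2$ in $L_\gamma$, then $K_\gamma$ and $L_\gamma$ are isotopic. If it has valence $4$, then $e$ is not in $K_\gamma$ and $L_\gamma = K_\gamma/e$, so \eqref{eq:pinch} applies. The two graphs in a Whitehead move collapse to the same $L$, and so Whitehead moves preserve $\langle K_\gamma\rangle$.

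Now expand every vertex of $\Gamma$ into two trivalent vertices joined by a new edge, and call the result $K$. The old edges of $K$ form a cycle in the class $\gamma$, which must be $K_\gamma$. The new edges form a cut system for $K_\gamma$, with completion $\Gamma$. Thus $\Gamma \in \langle K_\gamma\rangle$. In the same way $\Gamma' \in \langle K'_\gamma\rangle$ for a trivalent unicellular graph $K'$. Both $K$ and $K'$ are spines of the complement in $\Sigma_g$ of a small open disk whose closure misses them. By Theorem~\ref{theorem:whitehead}, $\langle K_\gamma\rangle = \langle K'_\gamma\rangle$, and hence $\Gamma \sim \Gamma'$.

Finally, a mapping class $f$ lies in $\Mod(\Sigma_g)[\Gamma]$ exactly when $f(\Gamma) \sim \Gamma$. By what we have shown, this holds exactly when $f_*\gamma = \gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
The map is well defined and injective by Theorem~\ref{maintheorem}, and we saw above that its values are nonzero. Every nonzero class is represented by a nonseparating simple closed curve, and hence by any completion of that curve. Since $\Mod(\Sigma_g)$ acts transitively on nonseparating curves, it acts transitively on the components of $\widetilde{\mathcal K}_{d_4,g}$. So the quotient $\mathcal K_{d_4,g}$ is connected.
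\end{proof}

\end{document}
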